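\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Mpl}{M_{\rm Pl}}
\newcommand{\de}{\partial}
\newcommand{\vphi}{\varphi}

\begin{document}

\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace*{1cm}
\begin{center}
{\Large \bf Radiatively Stable Couplings of Heavy Dark}\\
\vskip.3cm
{\Large \bf Matter to Dark Energy: Dark Clocks}\\

\vspace{1.5cm} ABSTRACT
\end{center}
We show that a single species of heavy dark matter can couple to quintessence with gravitational strength without generating a potential for it, at any order in loops. Existing models only suppress this potential, using tens of species or an infinite tower. We first bound that strategy. If $N$ fermions keep the one-loop potential flat at every scale while one mass varies by a small fraction $\pm\epsilon$, the best possible suppression is about $(\epsilon/4)^N$, and we give a spectrum attaining this rate. We then evade the bound by coupling quintessence to the dark matter number current through a second scalar, a clock. The interaction has an exact shift symmetry. When the clock is a ghost condensate, the theory reproduces the expansion history of dark matter with a linear or exponential mass function. For one choice of couplings it reproduces standard coupled quintessence nonlinearly, up to shell crossing.

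\vfill
\newpage

\section{Introduction}

Dark matter (DM) and dark energy (DE) dominate the universe, and everything we know about either comes from gravity. Whether they also act on each other directly is an open question. The DESI measurements \cite{desi} have made it more pressing. They favor an equation of state which crosses $w=-1$, and an exchange of energy between DM and DE can imitate this \cite{das}.

The usual description is coupled quintessence, in which the DM mass depends on a light scalar $\phi$, either exponentially \cite{wetterich,amendola} or linearly \cite{farrar}. As a classical model it is very simple. As a quantum field theory it has a serious defect, identified by D'Amico, Hamill and Kaloper \cite{dhk}. Loops of a particle of mass $m$ spoil the flatness of the DE potential unless its coupling, in gravitational units, is below $(10^{-3}\,{\rm eV}/m)^2$. For $m=100$ GeV this is $10^{-28}$. Those authors concluded that heavy DM must be decoupled, and built a model in which DE mixes with an ultralight axion making up a few percent of DM. The obstruction has been developed further in \cite{marsh,farhan,brwx}.

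Two ways around it have since been found for heavy DM. One uses $N$ copies of the dark sector, permuted by a discrete shift of $\phi$ \cite{hillross,hook}. It has been applied to dark QCD \cite{klt,dg} and to WIMPs \cite{dlyy}, where it takes $N\sim25$--$100$. The other uses the infinite tower of dyonic excitations of a monopole \cite{brwx}. In both, the DM mass depends on $\phi$, and a sum over many states leaves an exponentially small potential. There are also derivative couplings with an exact shift symmetry, but those studied in \cite{pourtsidou,farhan} transfer only momentum.

We will first determine how far a sum over finitely many fermions can go. We derive a lower bound on $N$ which holds for arbitrary mass matrices, with or without a symmetry, and we find a spectrum with the optimal exponential rate. It can nearly halve the number of species used in \cite{dlyy}. Even so, a percent-level variation of a weak scale mass requires more than twenty.

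Our main result is that one species is enough, and that the induced potential can vanish identically. For cold particles the scalar density $\bar\psi\psi$ and the number density $\psi^\dagger\psi$ coincide, so cosmology can use either as the source of $\phi$. The vacuum responds only to the first. To couple $\phi$ to the second covariantly, we use the gradient of another scalar, which serves as a clock. The interaction is then invariant under continuous shifts of $\phi$. Nevertheless DM sources $\phi$ and feels the fifth force, and the matter sector exchanges energy with DE over an unrestricted field range.

The mechanism needs a DM particle--antiparticle asymmetry. The protection and the force work for any clock, including a canonical scalar. To reproduce coupled quintessence itself, the clock must be a ghost condensate \cite{ghost}, which we treat as an effective field theory (EFT).

\section{The Price of a Varying Mass}

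Take $N$ Dirac fermions with an arbitrary $\phi$-dependent mass matrix, whose singular values are $m_j(\phi)$. At one loop, each e-fold of Euclidean momentum contributes to the DE potential
\be
\frac{dV}{d\ln p}=-\frac{p^4}{4\pi^2}\ln D(p,\phi)\,,\qquad D(p,\phi)=\prod_{j=1}^N\left[p^2+m_j^2(\phi)\right].
\ee
We call the potential flat at every scale if, up to a cutoff $\Lambda$, no e-fold contributes a variation larger than $\rho_{DE}\simeq(2.3\,{\rm meV})^4$:
\be
\frac{p^4}{4\pi^2}\left|\ln\frac{D(p,\phi)}{D(p,\phi_0)}\right|\le\rho_{DE}\,,\qquad p\le\Lambda\,,
\label{flat}
\ee
for all $\phi,\phi_0$ in the field range of interest. This is a Wilsonian form of the requirement in \cite{dhk} that flatness survive a change of renormalization scale. It allows any cancellation between species, and the $Z_N$ mechanism works in just this way. It excludes cancellations between different momentum scales, about which the bound below says nothing.

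Suppose that over this field range one mass moves continuously from $m_-$ to $m_+$. How small can $N$ be? Fix $\phi_0$, let $R=D(p,\phi)/D(p,\phi_0)$, and define $p_0^4=4\pi^2\rho_{DE}$, so that $p_0\simeq6$ meV. For $p_0\le p\le\Lambda$, Eq.~(\ref{flat}) gives $|\ln R|\le p_0^4/p^4\le1$, and hence
\be
p^4\,|R-1|\le2p_0^4\,.
\label{Rbound}
\ee
So $R$ is extremely close to unity at Euclidean momenta, yet it vanishes on the mass shell $p^2=-m_j^2(\phi)$. A rational function of low degree cannot do both.

To quantify this, map the momentum interval to the real line by
\be
p^2=\frac{y^2+p_0^2}{1+y^2/\Lambda^2}\,,\qquad \tilde m^2\equiv\frac{m^2+p_0^2}{1+m^2/\Lambda^2}\,.
\ee
Up to a factor independent of $y$, $R$ equals $\prod_j[y^2+\tilde m_j^2(\phi)]/(y^2+x_j^2)$, where $x_j=\tilde m_j(\phi_0)>0$. The rational function
\be
G(y)=(R-1)\left(\frac{p_0-iy}{1-iy/\Lambda}\right)^{4}\prod_{j=1}^N\frac{y-ix_j}{y+ix_j}
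\ee
has no poles in the closed upper half plane and is finite at infinity. On the real axis its modulus is the left side of (\ref{Rbound}). By the maximum principle, $|G|\le2p_0^4$ in the whole upper half plane.

For any $x\in[\tilde m_-,\tilde m_+]$ different from the $x_j$, we can choose $\phi$ so that $R=0$ at $y=ix$. Therefore, on this whole interval,
\be
\bar m^4\,|r(x)|\le2p_0^4\,,\qquad r(x)=\prod_{j=1}^N\frac{x-x_j}{x+x_j}\,,\qquad \bar m=\frac{\tilde m_-}{1+\tilde m_-/\Lambda}\,.
\label{blaschke}
\ee

Making $r$ small on an interval is a classical problem of Zolotarev. We need Gonchar's lower bound (\cite{gonchar}; see Section 3 of \cite{bt}). For $0<x_-<x_+$, any ratio $r$ of polynomials of degree at most $N$ obeys
\be
\frac{\sup_{[x_-,x_+]}|r|}{\inf_{[-x_+,-x_-]}|r|}\ge q(x_-/x_+)^{2N}\,,\qquad q(\eta)=\exp\left[-\frac{\pi K(\eta)}{K(\sqrt{1-\eta^2})}\right],
\ee
where $K(\eta)$ is the complete elliptic integral of modulus $\eta$. Our $r$ satisfies $r(-x)=1/r(x)$, so $\sup|r|\ge q^N$. Combining this with (\ref{blaschke}), we find
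\be
\rho_{DE}\ \ge\ \frac{\bar m^4}{8\pi^2}\;q(\tilde m_-/\tilde m_+)^N\,.
\label{lower}
\ee
For $p_0\ll m_\pm\ll\Lambda$ we have $\tilde m_\pm\simeq m_\pm$ and $\bar m\simeq m_-$. Writing $m_\pm=m(1\pm\epsilon)$ then gives $q=\epsilon/4+O(\epsilon^3)$. At $N=1$ we recover the meV scale found in \cite{dhk}.

The rate in (\ref{lower}) can be attained. With $\eta=m_-/m_+$ and $\kappa=\sqrt{1-\eta^2}$, take a $Z_N$ spectrum built from a Jacobi function,
\be
m_j(\phi)=m\Big(\frac{\phi}{f}+\frac{2\pi j}{N}\Big)\,,\qquad m(\theta)=m_+\,{\rm dn}\Big(\frac{K(\kappa)\,\theta}{\pi},\kappa\Big)\,.
\label{dn}
\ee
Each mass sweeps out $[m_-,m_+]$. We estimate the sum over species using analyticity in a strip, as in \cite{hook}. The addition formula gives
\be
{\rm Re}\,{\rm dn}(s+it,\kappa)=\frac{{\rm dn}(s,\kappa)\,{\rm cn}(t,\eta)\,{\rm dn}(t,\eta)}{{\rm cn}^2(t,\eta)+\kappa^2\,{\rm sn}^2(s,\kappa)\,{\rm sn}^2(t,\eta)}\,,
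\ee
which is positive for $|t|<K(\eta)$. Thus $m(\theta)$ is analytic with positive real part for $|{\rm Im}\,\theta|<\ln(1/q)$, where $q=q(\eta)$. In this strip
\be
\ln[m(\theta)+ip]+\ln[m(\theta)-ip]=\sum_{l\ge0}c_l\cos l\theta
\ee
is analytic, and its imaginary part is less than $\pi$ in magnitude.

Projecting that imaginary part on $\sin(l\,{\rm Re}\,\theta)$ gives $|c_l\sinh(l\,{\rm Im}\,\theta)|\le4$. Approaching the edge of the strip, we get $|c_l|\le8q^l/(1-q^{2l})$ for $l\ge1$. The sum over $j$ keeps only multiples of $N$, each with weight $N$, so
\be
\frac{p^4}{4\pi^2}\left|\ln\frac{D(p,\phi)}{D(p,\phi_0)}\right|\ \le\ \frac{4Np^4}{\pi^2}\,\frac{q^N}{(1-q^N)^2}\,.
\label{upper}
\ee
For $p_0\ll m_\pm\ll\Lambda$, Eqs.~(\ref{lower}) and (\ref{upper}) have the same exponential rate. The integrated one-loop potential varies by at most a quarter of the right side of (\ref{upper}) at $p=\Lambda$.

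For comparison, the masses $m\,|1+\epsilon e^{i\theta}|$ of \cite{dlyy} cover the same range and give a suppression $\epsilon^N$. The spectrum (\ref{dn}) gains about a factor of four per species, at the cost of non-renormalizable couplings. Table~\ref{tab} shows the resulting numbers. Little room is left between the two bounds, so doing substantially better requires a different kind of coupling.

\begin{table}[thb]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\epsilon$ & $N$ quoted in \cite{dlyy} & $N$ sufficient, Eq.~(\ref{upper}) & $N$ necessary, Eq.~(\ref{lower})\\
\hline
$0.01$ & $\simeq25$ & 23 & 21\\
\hline
$0.3$ & $\simeq100$ & 54 & 47\\
\hline
\end{tabular}
\caption{Number of Dirac fermions for $m=100$ GeV. The last two columns use $\Lambda=1$ TeV.}
\label{tab}
\end{table}

\section{Clocks Save the Day}

An exact continuous shift symmetry would remove the loop potential altogether. It seems at first that it would also remove any dependence of the DM energy on $\phi$. But a shift need not commute with the conserved charges. If it changes one of them, the energy {\it at fixed charge} can depend on $\phi$. The flux in the four-form models of \cite{kalsor} absorbs a shift in a similar way. We first work out what this idea allows for cold matter, and then build the field theory.

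\subsection{Charges and Energies}

Consider cold matter in a comoving cell, with an energy linear in its conserved charges. If the only charge is the particle number ${\cal N}$, then $E=m(\phi){\cal N}$. A continuous symmetry cannot change an integer, so invariance forces $m$ to be constant.

Now add one more charge $Q$, so that $E=e_1(\phi)Q+e_2(\phi){\cal N}$. The most general linear action of an infinitesimal shift is
\be
\delta\phi=c\,,\qquad\delta{\cal N}=0\,,\qquad\delta Q=-c\,(bQ+g{\cal N})\,,
\ee
with constants $b$ and $g$. Invariance of $E$ requires $e_1'=be_1$ and $e_2'=ge_1$. Normalizing $Q$ so that $e_1(0)=1$, we obtain
\be
E=e^{b\phi}Q+\left[m+h(\phi)\right]{\cal N}\,,\qquad h(\phi)=g\,\frac{e^{b\phi}-1}{b}\,.
\label{energy}
\ee

Under these assumptions, (\ref{energy}) lists all exactly protected couplings with one extra charge. It contains the two that are commonly used: $m+h=m+g\phi$ for $b\to0$, and $m+h=me^{b\phi}$ for $g=bm$. It also tells us which field to add. The variable conjugate to $Q$ obeys $\dot\tau=\de E/\de Q=e^{b\phi}$, so it is a clock whose rate does not depend on the energy it stores.

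\subsection{Fields and Symmetries}

Promote $\tau$ to a scalar field, and define, in signature $(-+++)$,
\be
W_\mu=e^{-b\phi}\de_\mu\tau\,,\qquad\zeta=\sqrt{-W_\mu W^\mu}\,,\qquad A_\mu=h(\phi)\,W_\mu\,.
\ee
Our theory is Einstein gravity coupled to
\be
{\cal L}=-\frac12(\de\phi)^2-V(\phi)+P(\zeta)+\bar\psi\,(i\gamma^\mu\nabla_\mu-m)\,\psi-A_\mu\,\bar\psi\gamma^\mu\psi\,.
\label{model}
\ee
There is one Dirac fermion, of constant mass. The functions $V$ and $P$ are arbitrary for now. We write $g=\beta m/\Mpl$, with $\Mpl$ the reduced Planck mass, so that $\beta\sim1$ is gravitational strength.

Consider the transformation
\be
\phi\to\phi+c\,,\qquad\tau\to e^{bc}\tau+d\,,\qquad\psi\to e^{-ih(c)\tau}\,\psi\,,
\label{sym}
\ee
for any real $c$ and $d$. It leaves $W_\mu$ unchanged. Since $h(\phi+c)=h(\phi)+e^{b\phi}h(c)$, it sends $A_\mu$ to $A_\mu+h(c)\,\de_\mu\tau$. This is a gauge transformation, and the rotation of $\psi$ cancels it. Hence every term in (\ref{model}) except $V$ is invariant.

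The same holds for scalar DM. It also holds in the presence of any further interactions, including those with the Standard Model, provided they conserve DM number without an anomaly and $A_\mu$ is coupled minimally.\footnote{For $b\neq0$ the field $e^{ig\tau/b}\psi$ is invariant under (\ref{sym}), up to a constant phase which can be absorbed in the transformation. Number-violating operators built from it, as might be needed to generate the asymmetry, also preserve the symmetry.}

Several ingredients here are familiar. A rolling scalar acts as a chemical potential in spontaneous baryogenesis \cite{cohenkaplan}, and such couplings have been considered for mimetic matter \cite{shen}. The action of (\ref{sym}) on the bosons is the scaling symmetry of an axion--dilaton pair. A preferred time was used to build shift-symmetric DE in \cite{blas}. What we add is the $\phi$-dependence of $A_\mu$, which has a nonzero field strength,
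\be
F_{\mu\nu}=g\,(\de_\mu\phi\,W_\nu-\de_\nu\phi\,W_\mu)\,.
\label{F}
\ee
The interaction therefore cannot be rotated away, although a constant shift of $\phi$ can.

\subsection{Loops}

Use (\ref{sym}) as a change of variables in the path integral. It leaves the metric alone. It is affine in $\phi$ and $\tau$, with a field-independent Jacobian. It rotates $\psi$ by a vector-like phase, which has no anomaly. In a scheme respecting these properties, such as dimensional regularization, the 1PI action for the bosons therefore obeys
\be
\Gamma\left[\phi+c,\,e^{bc}\tau+d,\,g_{\mu\nu};\,V(\,\cdot-c)\right]=\Gamma\left[\phi,\,\tau,\,g_{\mu\nu};\,V\right]
\label{ward}
\ee
at every loop order. This includes loops of $\psi$, $\phi$, $\tau$ and gravitons, and of any heavier states which respect the symmetry.

Evaluate $\Gamma$ in flat space at zero DM number, with constant $\phi$ and $\tau=\zeta e^{b\phi}t$. This defines an effective Lagrangian ${\cal L}_{\rm eff}(\phi,\zeta)$. The transformation maps such backgrounds into each other at fixed $\zeta$, so (\ref{ward}) gives
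\be
\frac{\de{\cal L}_{\rm eff}}{\de\phi}\bigg|_{V=0}=0\qquad\text{for all }\phi,\ \zeta,\ m,\ g,\ b\,.
\label{nonren}
\ee
In other words, {\it the interaction generates no potential for DE}. No power divergence is being discarded here, since the symmetry allows no counterterm for it to multiply.

When $V\ne0$, every correction to the potential contains a vertex from $V$. The leading one is $\frac12V''\langle\delta\phi^2\rangle$. If $V$ varies on a field scale $f$, its relative size is $\Lambda^2/(32\pi^2f^2)$, just as for uncoupled quintessence.

It is instructive to look at the self-energy diagram which gave the bound in \cite{dhk}. With our vertex it is the vacuum polarization of QED. At low momentum, in the rest frame of the clock, it yields
\be
\Delta{\cal L}=-\frac{1}{48\pi^2}\ln\frac{\Lambda^2}{m^2}\;F_{\mu\nu}F^{\mu\nu}=\frac{g^2\zeta^2}{24\pi^2}\ln\frac{\Lambda^2}{m^2}\;(\vec\nabla\phi)^2\,.
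\ee
The mass term of order $g^2m^2\phi^2$ has been replaced by an $O(g^2)$ reduction in the speed of $\phi$ waves. For $m=100$ GeV and $\beta=0.05$, we have $g^2\simeq4\times10^{-36}$. The reason is that particles and antiparticles have energies $\sqrt{\vec p^{\,2}+m^2}\pm A_0$. A virtual pair feels only their sum, as in the `Silver Blaze' property of dense matter \cite{silver}. A universe containing only particles feels $A_0$ in full.

The symmetry does allow corrections to $P$, so we should check that the problem has not moved there. Let $M^4$ be the scale of $P$. DM loops depend on the scalars only through (\ref{F}), so they correct $P$ only if a $\phi$ line is closed. By power counting, the two-loop graph is of order $g^2m^4/(16\pi^2)^2$. The three-loop graph with an internal $\tau$ line is of order $g^2m^8/[(16\pi^2)^3M^4]$, if we pessimistically let its momentum run up to $m$. For $M=10$ MeV and $\beta=0.05$, the larger of the two is $10^{-10}M^4$ at $m=100$ GeV, and it reaches $M^4$ near 1 TeV. These are order of magnitude estimates, and Eq.~(\ref{nonren}) does not rely on them.

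\subsection{Forces and Sources}

Now let DM consist of cold particles, with no antiparticles. Their current is $nv^\mu$, with $\nabla_\mu(nv^\mu)=0$, and each has the action $-m\int ds-\int A_\mu dx^\mu$. Define the four-velocity of the clock by $W_\mu=-\zeta u_\mu$. Let $\sigma=P'(\zeta)$ be its density, and $\gamma=-u_\mu v^\mu$ the relative boost. Then
\begin{align}
\Box\phi&=V'+\zeta\,(b\sigma+gn\gamma)\,,\label{e1}\\
\nabla_\mu(\sigma u^\mu)&=(b\sigma u^\mu+gnv^\mu)\,\de_\mu\phi\,,\label{e2}\\
m\,v^\nu\nabla_\nu v_\mu&=-g\zeta\,(\gamma\,\delta_\mu^\nu+u_\mu v^\nu)\,\de_\nu\phi\,,\label{e3}\\
u^\nu\nabla_\nu u_\mu&=-(\delta_\mu^\nu+u_\mu u^\nu)\,\de_\nu(b\phi+\ln\zeta)\,.\label{e4}
\end{align}
The first follows from varying $\phi$, with $\delta\zeta=-b\zeta\,\delta\phi$ and $\delta A_\mu=gW_\mu\,\delta\phi$. The second is the $\tau$ equation, which says that $e^{-b\phi}(\sigma u^\mu-h\,nv^\mu)$ is conserved. The third is the Lorentz force $-F_{\mu\nu}v^\nu$. The last holds because $\zeta e^{b\phi}u_\mu$ is a gradient.

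The term $\int A_\mu dx^\mu$ does not involve the metric, so
\be
T_{\mu\nu}=T^\phi_{\mu\nu}+mn\,v_\mu v_\nu+\zeta\sigma\,u_\mu u_\nu+P\,g_{\mu\nu}\,,
\label{stress}
\ee
which is conserved by virtue of (\ref{e1})--(\ref{e4}).

For slow motion, DM sources $\phi$ with strength $g\zeta n$ and feels the force $-g\zeta\vec\nabla\phi$. These are the source and the force of a Yukawa coupling $g\zeta$. What remains is to choose the clock.

\subsubsection{Canonical Clock}

The simplest choice is $b=0$ and $P=M^4\zeta^2/2$. With $\chi=M^2\tau$ and $\Lambda_*^2=M^2/g$, the theory becomes
\be
{\cal L}=-\frac12(\de\phi)^2-\frac12(\de\chi)^2-V(\phi)+\bar\psi\,(i\gamma^\mu\nabla_\mu-m)\,\psi-\frac{\phi\,\de_\mu\chi}{\Lambda_*^2}\,\bar\psi\gamma^\mu\psi\,.
\label{canon}
\ee
This has canonical fields, a Lorentz invariant vacuum and one operator of dimension six. Its effective Yukawa coupling, $\dot\chi/\Lambda_*^2$, changes with time.

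\subsubsection{Stiff Clock and Coupled Quintessence}

For a constant coupling we need the clock anticipated in (\ref{energy}). Let $P$ have a minimum, which we place at $\zeta=1$ by rescaling $\tau$:
\be
P=\frac12M^4(\zeta-1)^2+\ldots\,.
\ee
The constant $P(1)$ has been absorbed in $V$. This is a ghost condensate, which is known to gravitate as dust \cite{ghost,scherrer}. Small corrections to $P$ only move the minimum and renormalize the parameters.

Here $\zeta-1\simeq\sigma/M^4$ and $P/\sigma\simeq\sigma/(2M^4)$. For $M=10$ MeV and $\sigma$ below the DM density, both are under $10^{-28}$ from matter--radiation equality onwards. We can therefore set $\zeta=1$ and $P=0$ while keeping $\sigma$. We call this the stiff limit. It has the form of the constrained scalar dust of \cite{lim,mimetic}.

Now take $g=bm$. Substituting $v^\mu=u^\mu$ in (\ref{e3}) gives precisely (\ref{e4}). The flow lines of the clock are thus solutions of the particle equation of motion. By uniqueness of such solutions, particles which start at rest relative to the clock stay at rest. With $\rho=mn+\sigma$, the system reduces to
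\begin{gather}
\Box\phi=V'+b\rho\,,\qquad\nabla_\mu(\rho u^\mu)=b\rho\,u^\mu\de_\mu\phi\,,\nonumber\\
u^\nu\nabla_\nu u_\mu=-b\,(\delta_\mu^\nu+u_\mu u^\nu)\,\de_\nu\phi\,,\qquad T_{\mu\nu}=T^\phi_{\mu\nu}+\rho\,u_\mu u_\nu\,.
\label{cq}
\end{gather}
These are the full nonlinear equations for dust with mass proportional to $e^{\beta\phi/\Mpl}$ \cite{wetterich,amendola}.

Conversely, take any single-stream solution of (\ref{cq}) which is irrotational, so that $e^{b\phi}u_\mu=-\de_\mu\tau$ for some $\tau$. Set
\be
mn=C\rho\,e^{-b\phi}\,,\qquad\sigma=\rho-mn\,,
\ee
with $C>0$ a constant small enough that $\sigma>0$. Then $nu^\mu$ is conserved and (\ref{e1})--(\ref{e4}) hold in the stiff limit. So for comoving, irrotational initial data, the two theories predict the same metric, the same DE field and the same DM trajectories, until streams cross.

The relation $g=bm$ is not a fine tuning, because (\ref{nonren}) holds for all $g$ and $b$. Away from it, the particles and the clock just couple to $\phi$ with different strengths. In either case the pole mass of $\psi$ is constant, and the energy exchanged with DE is stored in the clock. This is why (\ref{lower}) does not apply.

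\section{Cosmological Evolution}

We now apply these equations to a flat expanding universe, with baryons and radiation minimally coupled. We want to see that the interaction has observable effects and that it introduces no rapid instability. The treatment is analytic, and we make no fit to data.

\subsection{Background}

For homogeneous fields $n\propto a^{-3}$, and (\ref{e2}) can be integrated for any $P$:
\be
\sigma=n\left[h(\phi)+\frac{Q}{\cal N}\,e^{b\phi}\right],\qquad\ddot\phi+3H\dot\phi+V'=-\zeta\,(b\sigma+gn)\,.
\label{bg}
\ee
The constant $Q/{\cal N}$ is an initial condition.

In the stiff limit this gives, for all $g$ and $b$,
\be
\rho=n\,m_{\rm eff}(\phi)\,,\qquad\ddot\phi+3H\dot\phi+V'=-n\,m_{\rm eff}'(\phi)\,,
\ee
where $m_{\rm eff}=E/{\cal N}$ with $E$ as in (\ref{energy}). So the expansion history is that of DM with mass $m_{\rm eff}(\phi)$. For $b=0$ it is that of the Yukawa model excluded in \cite{dhk}. The heavy particles carry a fraction $m/m_{\rm eff}$ of the DM density, and $\sigma>0$ as long as $m_{\rm eff}>m$.

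As an example take $g=bm$ during matter domination, neglecting $V$ and the baryons. The equations have the solution \cite{amendola}
\be
\dot\phi=-2\beta\Mpl H\,,\qquad\rho=(3-2\beta^2)\Mpl^2H^2\,,\qquad m_{\rm eff}\propto a^{-2\beta^2}\,.
\ee
For $\beta=0.05$, an expansion by a factor of 3400 lowers $m_{\rm eff}$ by 4\%. If the heavy particles are 94\% of DM at the start, they are 98\% at the end. At $m=100$ GeV, this coupling exceeds the bound of \cite{dhk} by more than 26 orders of magnitude.

An observer who calibrates the DM mass at $a=a_1$, and assumes that it stays constant, attributes the difference to DE \cite{das}. On the solution above,
\begin{align}
(\rho+p)_{\rm apparent}&=\dot\phi^2+n\,[m_{\rm eff}(a)-m_{\rm eff}(a_1)]\nonumber\\
&=\beta^2\Mpl^2H^2\left[4-6\ln\frac{a}{a_1}\right]+O(\beta^4)\,.
\end{align}
This becomes negative within an e-fold. So DE appears to have $w<-1$, although each component in (\ref{stress}) satisfies the null energy condition.

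For the canonical clock, define $B=n/\Lambda_*^2$. Then (\ref{bg}) reads
\be
\dot\chi=B\,(\phi-\phi_*)\,,\qquad\ddot\phi+3H\dot\phi+V'+B^2(\phi-\phi_*)=0\,,
\ee
with $\phi_*$ a constant. DM gives quintessence an effective mass $B\propto a^{-3}$, which holds it near $\phi_*$ until the density drops. This matters today if $B\gtrsim H_0$, that is, if
\be
m\,\Lambda_*^2\lesssim\rho_{DM}/H_0\simeq(20\ {\rm MeV})^3\,.
\label{canrange}
\ee
So with canonical fields alone, and $m$ below the scale $\Lambda_*$, a fermion as heavy as about 10 MeV can be all of DM and still control the motion of DE. In this version the exchanged energy goes into $\dot\chi^2/2$, and there is no apparent phantom phase.

\subsection{Perturbations}

We use Newtonian gauge, $ds^2=-(1+2\Phi)dt^2+a^2(1-2\Psi)d\vec x^{\,2}$. Write $\vphi=\delta\phi$, $\delta=\delta n/n$, $v_i=\de_iY$ and $u_i=\de_iU$, and let $S=b\sigma+gn$. Linearizing number conservation and (\ref{e1})--(\ref{e4}) gives
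\begin{align}
\dot\delta&=3\dot\Psi+\frac{k^2}{a^2}Y\,,\label{p1}\\
\dot Y+\Phi&=-\frac{g\zeta}{m}\,(\vphi+\dot\phi\,U)\,,\label{p2}\\
\dot U+\Phi&=-b\,(\vphi+\dot\phi\,U)-\frac{\delta\zeta+\dot\zeta\,U}{\zeta}\,,\label{p3}\\
\delta\dot\sigma+3H\delta\sigma&=\sigma\Big(3\dot\Psi+\frac{k^2}{a^2}U\Big)+S\dot\vphi+\dot\phi\,\delta S\,,\label{p4}\\
\ddot\vphi+3H\dot\vphi+\Big(\frac{k^2}{a^2}+V''\Big)\vphi&=\dot\phi\,(\dot\Phi+3\dot\Psi)-2(V'+\zeta S)\Phi-\delta(\zeta S)\,.\label{p5}
\end{align}
Here $\delta\zeta/\zeta=c_s^2\,\delta\sigma/\sigma$, with $c_s^2=P'/(\zeta P'')$. The canonical clock has $c_s=1$. The stiff one has $c_s^2\simeq\sigma/M^4$, which is why we require $\sigma>0$.

Consider first the stiff clock. For $M=10$ MeV its sound horizon is below $10^{-14}$ of the Hubble radius after equality, so on cosmological scales we can drop $\delta\zeta$. Subtracting (\ref{p3}) from (\ref{p2}),
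\be
\frac{d}{dt}(Y-U)=\Big(b-\frac gm\Big)(\vphi+\dot\phi\,U)\,.
\ee
A mismatch between $g$ and $bm$ sources relative motion in proportion to its size. For $g=bm$, the relative velocity $k(Y-U)/a$ decays as $1/a$. Thus linear perturbations approach the comoving flow used in (\ref{cq}). On that flow, adiabatic modes well inside the horizon obey
\be
\ddot\delta+(2H+b\dot\phi)\,\dot\delta=-\frac{k^2}{a^2}\Phi+b^2\rho\,\delta\,,
\ee
with the familiar enhancement of DM self-attraction by $1+2\beta^2$. Analyses of coupled quintessence based on the background and linear perturbations therefore carry over, provided $\sigma$ stays positive.

Next we go deep inside the sound horizon, for any clock with $P',P''>0$. Two pairs of modes are waves, with $\omega^2\simeq k^2/a^2$ and $\omega^2\simeq c_s^2k^2/a^2$. For them, (\ref{p1}) and (\ref{p2}) give a DM response proportional to $(k/a\omega)^2(\vphi+\dot\phi U)$. The prefactor does not grow with $k$, so the response acts as a mass term and leaves the speeds unchanged.

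The remaining pair evolves slowly. For it, $\vphi$, $U$, $\Phi$ and $\delta\sigma$ are all of order $\delta/k^2$, and (\ref{p5}) and (\ref{p4}) reduce to
\be
\frac{k^2}{a^2}\vphi=-\zeta gn\,\delta\,,\qquad\frac{k^2}{a^2}U=-\frac{\dot\phi}{\sigma}\,gn\,\delta\,.
\ee
Inserting these in (\ref{p1}) and (\ref{p2}), we get
\be
\ddot\delta+2H\dot\delta=-\frac{k^2}{a^2}\Phi+\frac{g^2n}{m}\Big(\zeta^2+\frac{\zeta\dot\phi^2}{\sigma}\Big)\delta\,.
\label{short}
\ee
The two terms in parentheses come from the exchange of $\phi$ and of $\tau$. The growth rate is independent of $k$, as for gravitational clustering, so the interaction causes no gradient instability.

For the canonical clock, (\ref{short}) applies when $k/a\gg H,B$. It gives a force between DM particles whose strength relative to gravity is
\be
\frac{\Delta G}{G}=\frac{2\Mpl^2(\dot\phi^2+\dot\chi^2)}{m^2\Lambda_*^4}=\frac23\,\frac{B^2}{H^2}\,\frac{(1+w)\,\Omega_{DE}}{\Omega_{DM}^2}\,,
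\ee
where both scalars are counted as DE. For $B=H_0$ and $1+w=0.01$, this is about 7\% today.

Finally, a stiff clock has so little gradient energy that the operator $-\frac12\alpha M^2(\nabla_\mu u^\mu)^2$, with $\alpha>0$ of order one, must be considered. It causes a slow Jeans instability \cite{ghost}, and we should check that $\phi$ does not make this worse. Expand about flat space with $\phi=0$ and $\tau=t+\pi$. For $\omega\ll k$,
\be
{\cal L}^{(2)}=\frac{M^4}{2}(\dot\pi-\Phi-b\vphi)^2-\frac{\alpha M^2}{2}(\nabla^2\pi)^2-\Mpl^2(\nabla\Phi)^2-\frac12(\nabla\vphi)^2\,.
\ee
Eliminating $\Phi$ and $\vphi$ yields
\be
\omega^2=\frac{\alpha k^4}{M^2}-\alpha\,(1+2b^2\Mpl^2)\,\frac{M^2k^2}{2\Mpl^2}\,.
\ee
The fastest growth rate is $\sqrt\alpha\,(1+2b^2\Mpl^2)M^3/(4\Mpl^2)$. For $\alpha=1$, $b\Mpl=0.05$ and $M=10$ MeV, it is about $0.03H_0$. This is the reason for our choice of $M$.

\section{Summary}

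Making a heavy mass depend on quintessence is costly. If $N$ fermions are to keep the one-loop potential flat at every scale, the suppression is at best $q^N$, with $q\simeq\epsilon/4$ fixed by the range of the mass. An elliptic spectrum attains this rate and improves on the $Z_N$ model of \cite{dlyy}. It still needs tens of species.

The cost can be avoided by coupling quintessence to particle number through a clock. One heavy species then suffices, and the interaction preserves a continuous shift symmetry, so it generates no potential at any loop order. With a canonical clock this gives a force of gravitational strength in a conventional EFT. With a stiff clock it gives the cosmology of exponentially coupled quintessence, for weak scale DM.

The construction has limits. It requires a DM asymmetry. The stiff clock must start with more energy than the matter sector later gives up, and this is an initial condition. It also shares the open problems of ghost condensates. We know of no Lorentz invariant UV completion, and the flow develops caustics \cite{caustics}. Our equivalence ends at shell crossing, and we have not established what happens inside virialized halos or how they react back on the expansion. As in other quintessence models, we assume that non-perturbative quantum gravity breaks the shift symmetry weakly enough, and we do not explain the cosmological constant.

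Within these limits, radiative stability does not force heavy DM to decouple from DE, or to come with a tower of partners. The alternatives can also be told apart in principle. With a true varying mass, the energy of a DM annihilation line would track $\phi$. In the clock theory it would stay fixed, while the gravitating mass per particle drifts.

\end{document}
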